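\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\it Proof}: }{\hfill$\bullet$\bigskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ms}{\mapsto}
\newcommand{\ol}{\overline}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pro}{\mathrm{pro}}

\begin{document}

\title{The cohomology rings of \\ finite $p$-groups and coclass families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eick and Green proved that almost all groups in a coclass family of finite
$p$-groups have equivalent Quillen categories, and they conjectured that
almost all have isomorphic mod-$p$ cohomology rings. We prove this conjecture.
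The isomorphisms respect the Steenrod operations, they exist from an explicit
point onwards, and the common ring is the cohomology ring of one infinite
group attached to the family. We also show that, apart from a bounded number
of layers, skeleton groups have the same cohomology as main line groups.
\end{abstract}

\section{Introduction}

A group of order $p^n$ and nilpotency class $c$ is said to have coclass $n-c$.
The idea of organising the finite $p$-groups by this invariant is due to
Leedham-Green and Newman \cite{LGN}, and the structure theory that grew out of
it is presented in \cite{LGM}.

The {\em coclass families} of Eick and Leedham-Green \cite{ELG08} are infinite
sequences $(G_x \mid x \geq 0)$ of finite $p$-groups of one coclass. A family
is determined by an infinite pro-$p$-group $S$, a normal subgroup
$T \cong \Z_p^d$ with finite quotient $P$, and a class $\eta \in H^3(P,T)$.
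Section \ref{coclass} recalls the construction.

The Quillen category $\A_p(G)$ consists of the elementary abelian
$p$-subgroups of $G$ and the maps between them that come from conjugation in
$G$. Eick and Green \cite[Theorem 1]{EG15} proved that $\A_p(G_x)$ is
independent of $x$, up to equivalence, once $x$ is large. This controls the
mod-$p$ cohomology ring up to inseparable isogeny, and they conjectured that
the ring itself is eventually independent of $x$ \cite[Conjecture 3]{EG15}.

Our main result is a strong form of this conjecture; it is proved in Section
\ref{coclass}. Put $V = T \otimes_{\Z_p} \Q_p$. Let $G_\infty$ be the
extension of $P$ by $T \oplus V/T$ whose class has as its two components the
class of $S$ and the class $\eta \in H^3(P,T) \cong H^2(P,V/T)$. We regard
$G_\infty$ as a discrete group.

\begin{theorem} \label{thm:main}
Let $(G_x \mid x \geq 0)$ be a coclass family of finite $p$-groups. Then for
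every $x \geq 0$ there is an isomorphism
\[ H^*(G_x, \F_p) \cong H^*(G_\infty, \F_p) \]
of graded algebras over the Steenrod algebra. In particular,
$H^*(G_x,k) \cong H^*(G_y,k)$ as graded $k$-algebras for all $x,y \geq 0$ and
every field $k$ of characteristic $p$.
\end{theorem}

The indexing here is that of \cite{EG15}: if $|P| = p^m$, then $G_x$ is an
extension of $P$ by $T/p^rT$ with $r = x+3m$. The proof works for all $r > 2m$.

There are two steps. First we replace $G_x$ by an infinite group with the same
cohomology, which is an extension by $T$ of a group $K$ that does not depend
on $x$. As $x$ grows, the cocycles of these extensions converge $p$-adically
to a cocycle for $G_\infty$. Secondly we show that the cohomology of any
extension by $T$ is computed by cochains which are polynomials of degree at
most $d$ along $T$. Products and Steenrod operations need degree at most $pd$,
and such polynomials depend on their arguments only modulo $p^N$ if
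$p^N > pd$. Hence congruent cocycles give isomorphic cohomology.

The method also compares groups from different coclass families. For odd $p$
the skeleton groups arise from the finite quotients of a uniserial $p$-adic
space group by twisting the multiplication. Theorem \ref{thm:skel} shows that
twisting does not change the cohomology, except possibly in a bounded number
of layers at the bottom of the skeleton and for twists of bounded level.

The cohomology of a finite group, taken with its Steenrod operations,
determines the Quillen category. Thus Theorem \ref{thm:main} contains the
theorem of Eick and Green, and it shows that no groups need to be omitted.

\begin{corollary} \label{cor:main}
Let $(G_x \mid x \geq 0)$ be a coclass family of finite $p$-groups. Then
$\A_p(G_x)$ and $\A_p(G_y)$ are equivalent for all $x,y \geq 0$.
\end{corollary}

Carlson \cite{Car05} showed that only finitely many cohomology rings occur
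among the $2$-groups of a given coclass. D\'iaz Ramos, Garaialde Oca\~na and
Gonz\'alez-S\'anchez \cite{DGG} extended this to the non-twisted groups for
odd $p$, and Symonds \cite{Sym} to all $p$-groups of a given coclass or rank.
These finiteness theorems do not say which groups share a ring. For quotients
of space groups, Ellis \cite{Ell} and Garaialde Oca\~na \cite{Gar} obtained
isomorphisms of the underlying graded vector spaces. Eick and Green
\cite{EG17} gave a second proof of their theorem and compared the Quillen
categories of some main line and skeleton groups. Eick and King \cite{EK}
found computational evidence for the conjecture.

Both steps of our proof adapt earlier ideas. The first is an algebraic version
of the method of embedding a finite $p$-group in a compact Lie group, used by
Leary \cite{Lea} at the suggestion of Kropholler and Huebschmann. For the
second, polynomial functions on groups are classical \cite{Pas}, and
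polynomial cochains were used for nilpotent spaces and unipotent groups by
Ekedahl \cite{Eke} and Ta\"{\i}bi \cite{Tai}. What we need is a bound on the
degree that holds for an arbitrary quotient group $K$ and in all cohomological
dimensions at once.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cohomology, extensions and operations}
\label{prelim}

This section fixes notation and collects the standard facts that we use; see
\cite{Bro} for background. All groups are treated as discrete groups, even if
they carry a natural topology, and modules are right modules. We write
$H^*(G)$ for $H^*(G,\F_p)$. From now on $H^*(G) \cong H^*(G')$ means that there
is an isomorphism of graded $\F_p$-algebras which commutes with all Steenrod
operations, including the Bockstein.

\subsection{Extensions}

For a $G$-module $M$ we denote the normalised cochains and cocycles by
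$C^n(G,M)$ and $Z^n(G,M)$, and the coboundary operator by $\Delta$. In low
dimensions
\begin{eqnarray*}
\Delta\sigma(g,h) &=& \sigma(h) - \sigma(gh) + \sigma(g)^h, \\
\Delta\tau(g,h,l) &=& \tau(h,l) - \tau(gh,l) + \tau(g,hl) - \tau(g,h)^l .
\end{eqnarray*}
A cocycle $\tau \in Z^2(G,M)$ defines the extension $\Ext(\tau)$ of $G$ by
$M$, with underlying set $G \times M$ and product
\[ (g,t)(h,t') = (gh,\; t^h + t' + \tau(g,h)). \]
Cohomologous cocycles define isomorphic groups. If a group maps onto $G$, then
we use the same letter for a cochain on $G$ and for its inflation to that
group.

\subsection{Lattices}

A {\em $G$-lattice} is a $\Z_pG$-module $T$ which is free of finite rank
$d \geq 1$ over $\Z_p$. We put $V = T \otimes_{\Z_p} \Q_p$. The projection
$T \ra T/p^rT$ is denoted by $\pro_r$, and the projection $V \ra V/T$ by a bar.

\begin{lemma} \label{abelian}
Let $T \cong \Z_p^d$ and let $y_1, \ldots, y_d : T \ra \F_p$ be the
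coordinates modulo $p$.
\begin{itemize}
\item[\rm (a)] The $2^d$ products $y_{i_1} \cup \cdots \cup y_{i_n}$ with
$i_1 < \cdots < i_n$ form a basis of $H^*(T)$.
\item[\rm (b)] If $E \ra G$ is an epimorphism with kernel isomorphic to $V$,
then inflation yields $H^*(G) \cong H^*(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
Every torsion-free abelian group $A$ satisfies
$H_*(A,\F_p) \cong \Lambda^*(A/pA)$, see \cite[Theorem V.6.4]{Bro}.

(a) It follows that $H^*(T)$ has total dimension $2^d$. The given products are
linearly independent, since their restrictions to $\Z^d$ are.

(b) As $V = pV$, we have $H^n(V) = 0$ for $n > 0$. Now apply the
Lyndon--Hochschild--Serre spectral sequence.
\end{proof}

\subsection{Products and Steenrod operations}
\label{operations}

We compute $H^*(G)$ from the complex $C^*(G)$, where $C^n(G)$ consists of all
maps $G^n \ra \F_p$, normalised or not. Its differential is
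$\Delta f = \sum_i (-1)^i f \circ \partial_i$. The {\em face maps}
$\partial_i : G^{n+1} \ra G^n$ omit the first entry, multiply two adjacent
entries, or omit the last entry. The cup product is given by
\[ (f \cup f')(g_1, \ldots, g_{n+q})
   = f(g_1, \ldots, g_n) \, f'(g_{n+1}, \ldots, g_{n+q}). \]

Let $\theta$ be one of the operations $Sq^i$ if $p = 2$, or one of
$\mathcal{P}^i$ and $\beta\mathcal{P}^i$ if $p$ is odd. This includes the
Bockstein $\beta = \beta\mathcal{P}^0$. Suppose that $\theta$ maps degree $q$
to degree $n$. Steenrod's construction, see \cite[Sections 7 and 8]{May},
provides linear maps $\xi_X : C_n(X) \ra C_q(X)^{\otimes p}$ on normalised
mod-$p$ chains, natural in the simplicial set $X$, so that
$\theta[f] = [f^{\otimes p} \circ \xi_X]$ for every normalised $q$-cocycle
$f$. By naturality, $\xi_X$ is determined by its value on the standard
$n$-simplex, which is a linear combination of tensor products of faces. We
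apply this to the nerve of $G$ and find that $\theta[f]$ is represented by
\begin{equation} \label{steenrod}
\Theta f = \sum_\nu \lambda_\nu \,
   (f \circ \alpha_{\nu,1}) \cdots (f \circ \alpha_{\nu,p}).
\end{equation}
Here the sum is finite, the products are pointwise, $\lambda_\nu \in \F_p$,
and each $\alpha_{\nu,i} : G^n \ra G^q$ is a composite of face maps. The same
formula serves for all groups $G$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polynomial cochains}
\label{poly}

The aim of this section is to find a subcomplex of $C^*(E)$, for an extension
$E$ by a lattice, which computes $H^*(E)$ but sees only a finite quotient of
the lattice.

\subsection{Polynomial functions}

Let $A$ be a free $\Z_p$-module of finite rank. For $a \in A$ and
$f : A \ra \F_p$ put $(D_a f)(t) = f(t+a) - f(t)$. Let $\Pol_j(A)$ be the space
of all $f$ with $D_{a_0} \cdots D_{a_j} f = 0$ for all
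$a_0, \ldots, a_j \in A$, and let $\Pol_{-1}(A) = 0$. An {\em affine} map is a
linear map followed by a translation.

\begin{lemma} \label{pol}
Let $f \in \Pol_j(A)$.
\begin{itemize}
\item[\rm (a)] If $\alpha : B \ra A$ is affine, then
$f \circ \alpha \in \Pol_j(B)$.
\item[\rm (b)] If $f' \in \Pol_i(A)$, then $ff' \in \Pol_{i+j}(A)$.
\item[\rm (c)] If $j < p^N$, then $f$ is constant on the cosets of $p^NA$.
\item[\rm (d)] $\Pol_j(A)/\Pol_{j-1}(A)$ is dual to the symmetric power
$\Sym^j(A/pA)$, naturally with respect to linear maps.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\alpha_0$ is the linear part of $\alpha$, then
$D_b(f \circ \alpha) = (D_{\alpha_0(b)} f) \circ \alpha$.

(b) Use induction on $i+j$ and
$D_a(ff') = (D_af)f' + f(D_af') + (D_af)(D_af')$.

(c) In characteristic $p$ we have
$D_{p^Na} = (1+D_a)^{p^N} - 1 = D_a^{p^N}$.

(d) Let $I$ be the augmentation ideal of the group algebra $\F_pA$. Then
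$\Pol_j(A)$ is the dual of $\F_pA/I^{j+1}$, and so the quotient in question is
the dual of $I^j/I^{j+1}$. The homomorphism $A/pA \ra I/I^2$ induced by
$a \ms [a]-1$ extends to a natural surjection
$\Sym^j(A/pA) \ra I^j/I^{j+1}$. Choose $N$ with $p^N > j$. By (c), the space
$I^j/I^{j+1}$ is unchanged if $A$ is replaced by $A/p^NA$. The group algebra of
$A/p^NA$ is $\F_p[X_1, \ldots, X_n]/(X_1^{p^N}, \ldots, X_n^{p^N})$, where $n$
is the rank of $A$, and the $X_i$ generate its augmentation ideal. Hence the
surjection is between spaces of equal dimension.
\end{proof}

\subsection{The polynomial cochains of an extension}

Let $K$ be any group, let $T$ be a $K$-lattice of rank $d$, and let
$E = \Ext(c)$ for some $c \in Z^2(K,T)$. As a set, $E^n = K^n \times T^n$. We
say that $f : E^n \ra \F_p$ has {\em degree at most $j$} if
$f(g,-) \in \Pol_j(T^n)$ for every $g \in K^n$, and we denote the space of
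these maps by $F^n_j(E)$.

We call a map $E^n \ra E^q$ {\em fibrewise affine} if it has the form
$(g,t) \ms (\alpha(g), \alpha_g(t))$ with each $\alpha_g : T^n \ra T^q$ affine.
By Lemma \ref{pol}(a), composition with such a map does not raise degrees.
Multiplication and inversion in $E$ are fibrewise affine. So are the face maps
and the degeneracy maps, which insert an entry $1$. Thus $F^*_j(E)$ is a
cosimplicial subspace of $C^*(E)$. In particular it is a subcomplex, and by the
normalisation theorem \cite[Theorem 8.3.8]{Wei} each of its cohomology classes
contains a normalised cocycle.

We first consider the case $K = 1$, in which $F^n_j(T) = \Pol_j(T^n)$.

\begin{lemma} \label{torus}
If $j \geq d$, then the inclusion $F^*_j(T) \ra C^*(T)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $R = \Sym(T/pT)$, a polynomial ring in $d$ variables. Then
$\Sym(T^n/pT^n) = R^{\otimes n}$. The face maps of $T$ are linear. On
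$R^{\otimes n}$ they induce the augmentation of the first factor, the
multiplication of two adjacent factors, and the augmentation of the last
factor. Hence Lemma \ref{pol}(d) shows that $F^*_i(T)/F^*_{i-1}(T)$ is dual to
the part of polynomial degree $i$ in the bar complex of $R$. The homology of
this bar complex is $\mathrm{Tor}^R_*(\F_p,\F_p)$, which has total dimension
$2^d$ by the Koszul resolution. The long exact cohomology sequences now give
\[ \dim H^*(F^*_j(T)) \;\leq\;
   \sum_{i=0}^j \dim H^*(F^*_i(T)/F^*_{i-1}(T)) \;\leq\; 2^d . \]
On the other hand, the cocycles in Lemma \ref{abelian}(a) have degree at most
$d$ by Lemma \ref{pol}(b). So $H^*(F^*_j(T))$ maps onto $H^*(T)$, which has
dimension $2^d$. This map is therefore bijective.
\end{proof}

\begin{theorem} \label{thm:poly}
If $j \geq d$, then the inclusion $F^*_j(E) \ra C^*(E)$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
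We pass to homogeneous cochains. Let $B^n$ be the space of maps
$f : E^{n+1} \ra \F_p$ with $f(e_0t, \ldots, e_nt) = f(e_0, \ldots, e_n)$ for
all $t \in T$, and let $B^n_j$ be the subspace of maps of degree at most $j$.
The differential is the alternating sum over the omission of one entry.
Simultaneous right translation by an element of $E$ is fibrewise affine. Hence
it makes $B^*$ a complex of modules for $K = E/T$, with subcomplex $B^*_j$.
The usual isomorphism between $(B^*)^K$ and $C^*(E)$, and its inverse, are
given by the substitutions
\begin{eqnarray*}
(e_1, \ldots, e_n) &\ms& (e_1 \cdots e_n,\; e_2 \cdots e_n,\; \ldots,\; e_n,\; 1), \\
(e_0, \ldots, e_n) &\ms& (e_0e_1^{-1},\; \ldots,\; e_{n-1}e_n^{-1}).
\end{eqnarray*}
Both are fibrewise affine, and so $(B^*_j)^K$ corresponds to $F^*_j(E)$.

Each of $B^n$ and $B^n_j$ is a direct product of spaces of functions on the
cosets of $T^{n+1}$. The factors are indexed by $K^{n+1}$, and $K$ permutes
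them freely. Thus $B^n$ and $B^n_j$ are coinduced from the trivial subgroup,
and hence are injective $\F_pK$-modules. A quasi-isomorphism between bounded
below complexes of injective modules is a homotopy equivalence, and it remains
one after taking $K$-invariants. So it suffices to show that $B^*_j \ra B^*$
is a quasi-isomorphism.

Consider the retraction $\pi : E \ra T \leq E : (g,t) \ms (1,t)$. It commutes
with right translation by $T$, since $(g,t)(1,t') = (g,t+t')$. The prism
operator
\[ (hf)(e_0, \ldots, e_{n-1}) = \sum_{i=0}^{n-1} (-1)^i
   f(e_0, \ldots, e_i, \pi(e_i), \ldots, \pi(e_{n-1})) \]
satisfies $\Delta h + h \Delta = \pi^* - \mathrm{id}$ on $B^*$. As $\pi$ is
fibrewise affine, both $\pi^*$ and $h$ preserve $B^*_j$. Hence restriction from
$E$ to $T$ gives homotopy equivalences from $B^*$ and $B^*_j$ to the
corresponding complexes for the group $T$. By the first paragraph these are
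$C^*(T)$ and $F^*_j(T)$, and Lemma \ref{torus} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A congruence theorem}
\label{congruence}

We now show that the cohomology of an extension by a lattice is a locally
constant function of the cocycle. The modulus depends only on $p$ and the rank.

\begin{theorem} \label{thm:cong}
Let $K$ be any group, let $T$ be a $K$-lattice of rank $d$ and let $p^N > pd$.
If $c, c' \in Z^2(K,T)$ satisfy $c \equiv c' \bmod p^NT$, then
\[ H^*(\Ext(c)) \cong H^*(\Ext(c')). \]
\end{theorem}

\begin{proof}
The groups $E = \Ext(c)$ and $E' = \Ext(c')$ have the same underlying set, and
the definition of the degree does not involve the cocycle. Thus
$F^n_j(E) = F^n_j(E')$ as spaces of functions, and we write $F^n_j$ for this
space. Let $\alpha$ be a composite of face maps of $E$ and let $\alpha'$ be the
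corresponding composite for $E'$. Then $\alpha$ and $\alpha'$ agree in their
$K$-coordinates, and they agree modulo $p^NT$ in their $T$-coordinates. Lemma
\ref{pol}(c) yields
\begin{equation} \label{faces}
f \circ \alpha = f \circ \alpha' \quad
\mbox{for all $f$ of degree less than $p^N$.}
\end{equation}
In particular, $E$ and $E'$ induce the same differential on $F^*_{pd}$. By
Theorem \ref{thm:poly} we obtain an isomorphism of graded vector spaces
\[ \Phi : H^*(E) \stackrel{\cong}{\longleftarrow} H^*(F^*_{pd})
                 \stackrel{\cong}{\longrightarrow} H^*(E'). \]
For every cocycle $f \in F^*_{pd}$, it sends the class of $f$ on $E$ to the
class of $f$ on $E'$.

Again by Theorem \ref{thm:poly}, every homogeneous class in $H^*(E)$ is
represented by a normalised cocycle in $F^*_d$. Let $f$ and $f'$ be two such
cocycles. The function $f \cup f'$ is the same for $E$ and for $E'$, and by
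Lemma \ref{pol}(b) it lies in $F^*_{2d} \leq F^*_{pd}$. Hence $\Phi$ is
multiplicative. Similarly, the function $\Theta f$ in (\ref{steenrod}) is the
same for $E$ and for $E'$ by (\ref{faces}), and it lies in $F^*_{pd}$ by Lemma
\ref{pol}(a) and (b). Hence $\Phi$ commutes with the Steenrod operations.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Limit groups}
\label{limit}

In this section we apply Theorem \ref{thm:cong} to extensions by the finite
modules $T/p^rT$. Let $S$ be a group and $T$ an $S$-lattice. Suppose that
$\omega \in C^2(S,V)$ and that $\Delta\omega$ takes its values in $T$. Then
$\ol{\omega} \in Z^2(S,V/T)$, and we define the {\em limit group}
\[ S_\omega = \Ext(\ol{\omega}). \]
It is an extension of $S$ by $V/T$. For example, $S_0 = S \ltimes V/T$.

\subsection{The cohomology of an extension by $T/p^rT$}

\begin{theorem} \label{thm:limit}
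Let $Q$ be any group, let $T$ be a $Q$-lattice of rank $d$, and let
$S = \Ext(\rho)$ for some $\rho \in Z^2(Q,T)$. Let $r \geq N$ with $p^N > pd$,
and suppose that $\tau \in C^2(Q,T)$ satisfies
\[ \tau \equiv \rho \bmod p^NT \quad \mbox{ and } \quad
   \Delta\tau \equiv 0 \bmod p^rT. \]
Put $G = \Ext(\pro_r(\tau))$ and $\omega = p^{-r}(\tau - \rho)$. Then
$H^*(G) \cong H^*(S_\omega)$.
\end{theorem}

\begin{proof}
Note that $\Delta\omega = p^{-r}\Delta\tau$ takes its values in $T$. Let $K$ be
the extension of $Q$ by $V/T$ defined by $\ol{\omega}$. It acts on $T$ and on
$V$ through $Q$. Choose a map $s : V/T \ra V$ with $\ol{s(v)} = v$ and
$s(0) = 0$, and define $\sigma \in C^1(K,V)$ by $\sigma(g,v) = s(v)$. Then
\[ \Delta\sigma((g,v),(h,w))
   = s(v)^h + s(w) - s(v^h + w + \ol{\omega}(g,h))
   \equiv -\omega(g,h) \bmod T. \]
Hence $\kappa = \Delta\sigma + \omega$ takes its values in $T$. We define
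\[ c = \rho - p^r \Delta\sigma = \tau - p^r \kappa . \]
The first expression shows that $\Delta c = 0$. The second shows that
$c \in C^2(K,T)$ and that $c \equiv \tau \bmod p^rT$. Thus $c \in Z^2(K,T)$,
and $c \equiv \rho \bmod p^NT$ since $r \geq N$.

Let $E = \Ext(c)$, and let $E'$ be the extension of $K$ by $T$ defined by the
inflation of $\rho$. Theorem \ref{thm:cong} gives $H^*(E) \cong H^*(E')$. Both
$E'$ and $S_\omega$ are the extension of $Q$ by $T \oplus V/T$ with cocycle
$(\rho, \ol{\omega})$. It therefore remains to compare $E$ with $G$.

As $c \equiv \tau \bmod p^rT$, the map
\[ E \ra G : ((g,v),t) \ms (g, \pro_r(t)) \]
is an epimorphism. Its kernel consists of the elements
$\langle v,t \rangle := ((1,v),p^rt)$ with $v \in V/T$ and $t \in T$. These
multiply according to
\[ \langle v,t \rangle \langle w,t' \rangle
   = \langle v+w,\; t + t' - s(v) - s(w) + s(v+w) \rangle . \]
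Hence the bijection $\langle v,t \rangle \ms s(v) - t$ is an isomorphism from
the kernel to $V$. Now Lemma \ref{abelian}(b) yields $H^*(G) \cong H^*(E)$.
\end{proof}

\subsection{Comparing limit groups}

Different cochains $\omega$ can define different limit groups with the same
cohomology, as the next lemma shows.

\begin{lemma} \label{class}
Let $S$ be a group and $T$ an $S$-lattice. Suppose that
$\omega, \omega' \in C^2(S,V)$, and that $\Delta\omega$ and $\Delta\omega'$
take their values in $T$ and define the same class in $H^3(S,T)$. Then
$H^*(S_\omega) \cong H^*(S_{\omega'})$.
\end{lemma}

\begin{proof}
Choose $\chi \in C^2(S,T)$ with $\Delta\omega - \Delta\omega' = \Delta\chi$.
Then $\zeta = \omega - \omega' - \chi$ lies in $Z^2(S,V)$. Let
$U = \Ext(\zeta)$. On $U$ the cocycle $\zeta$ is the coboundary of the map
$(g,v) \ms -v$. Hence $\ol{\omega}$ and $\ol{\omega'}$ become cohomologous on
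$U$, and $U_\omega \cong U_{\omega'}$. The natural epimorphisms
$U_\omega \ra S_\omega$ and $U_{\omega'} \ra S_{\omega'}$ both have kernel $V$.
The result follows from Lemma \ref{abelian}(b).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coclass families}
\label{coclass}

We describe the coclass families by cocycles and then prove Theorem
\ref{thm:main} and Corollary \ref{cor:main}.

\subsection{The construction}

Let $S$ be an infinite pro-$p$-group of finite coclass. A sufficiently late
term $T$ of its lower central series is isomorphic to $\Z_p^d$, has finite
index in $S$, and satisfies $|T : [T,S]| = p$; see \cite[Section 7.4]{LGM}. Fix
such a $T$, put $P = S/T$ and $|P| = p^m$, and write $S = \Ext(\rho)$ with
$\rho \in Z^2(P,T)$.

Let $\eta \in H^3(P,T)$ be represented by the cocycle $z$. As $p^m\eta = 0$,
there is $b \in C^2(P,T)$ with $\Delta b = p^m z$. For $r \geq m$ put
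\[ \tau_r = \rho + p^{r-m} b \quad \mbox{ and } \quad
   G(r) = \Ext(\pro_r(\tau_r)). \]
This is defined because $\Delta\tau_r = p^rz$. The {\em coclass family} of
$\eta$ consists of the groups $G_x = G(x+3m)$ for $x \geq 0$.

This description by cocycles is taken from \cite[Sections 2 and 3]{EG17}. It
agrees with the definition in \cite[Section 5.1]{EG15}. Indeed, the cocycle
$\pro_r(p^{r-m}b)$ has its values in $p^{r-m}T/p^rT$, and the connecting
homomorphism sends its class to $\eta$. By \cite[Theorem 7]{EG15} there is only
one class with these two properties if $r \geq 2m$, and it is the class of the
cocycle called $\eta_x$ there.

Let $\omega = p^{-m}b$. Then $\Delta\omega = z$, so $\ol{\omega}$ corresponds
to $\eta$ under the connecting isomorphism $H^2(P,V/T) \cong H^3(P,T)$. Thus
$S_\omega$ is the group $G_\infty$ of the introduction.

\subsection{The cohomology rings}

\begin{lemma} \label{rank}
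The rank of $T$ satisfies $d < p^m$. In particular, $m \geq 1$.
\end{lemma}

\begin{proof}
The ring $\Z_pP$ is local and $T/[T,P]$ has order $p$. By Nakayama's lemma $T$
is a quotient of $\Z_pP$. It is a proper quotient, because the module of
coinvariants of $\Z_pP$ is infinite. Hence $T$ has smaller rank than $\Z_pP$.
\end{proof}

\begin{theorem} \label{thm:family}
If $p^{r-m} > pd$, and in particular if $r > 2m$, then
$H^*(G(r)) \cong H^*(G_\infty)$. This algebra depends only on $S$, the lattice
$T$ and the inflation of $\eta$ to $H^3(S,T)$.
\end{theorem}

\begin{proof}
If $r > 2m$, then $p^{r-m} \geq p^{m+1} > pd$ by Lemma \ref{rank}. We apply
Theorem \ref{thm:limit} with $Q = P$, $\tau = \tau_r$ and $N = r-m$. The
cochain $p^{-r}(\tau_r - \rho) = p^{-m}b = \omega$ does not depend on $r$, and
so $H^*(G(r)) \cong H^*(S_\omega) = H^*(G_\infty)$. The last assertion is Lemma
\ref{class}.
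\end{proof}

Since $x + 3m > 2m$ for all $x \geq 0$, and since
$H^*(G_x,k) = H^*(G_x) \otimes_{\F_p} k$, this proves Theorem \ref{thm:main}.

\subsection{The Quillen categories}

Corollary \ref{cor:main} follows from Theorem \ref{thm:main} and the next
lemma. The lemma is due to Rector \cite{Rec} and Lannes \cite{Lan}; we include
its deduction from Lannes' theorem.

\begin{lemma} \label{rector}
If $G$ and $G'$ are finite groups with $H^*(G) \cong H^*(G')$, as algebras over
the Steenrod algebra, then $\A_p(G)$ and $\A_p(G')$ are equivalent.
\end{lemma}

\begin{proof}
Let $A$ be an elementary abelian $p$-group. By \cite{Lan}, the assignment
$\varphi \ms \varphi^*$ is a bijection from the $G$-conjugacy classes of
homomorphisms $A \ra G$ to the morphisms $H^*(G) \ra H^*(A)$ of algebras over
the Steenrod algebra. If $\varphi$ is injective, then $H^*(A)$ is a finitely
generated module over $H^*(G)$ by the Evens--Venkov theorem. Otherwise it is
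not, since it maps onto the infinite-dimensional space $H^*(\ker\varphi)$, on
which all classes of positive degree in $H^*(G)$ act as zero.

Consider the category of pairs $(A,f)$, where $f : H^*(G) \ra H^*(A)$ is a
morphism of algebras over the Steenrod algebra that makes $H^*(A)$ a finitely
generated module. A morphism $(A,f) \ra (A',f')$ is a group homomorphism
$\alpha : A \ra A'$ with $f = \alpha^* \circ f'$. This category depends only on
$H^*(G)$. By the first paragraph, $A \ms (A, \mathrm{res}^G_A)$ is a full,
faithful and essentially surjective functor from $\A_p(G)$ to this category.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main line groups and skeleton groups}
\label{skeleton}

The groups in one coclass family lie at a fixed distance from the main line.
In this section we treat the skeleton groups, whose distance from the main
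line is unbounded. For background see \cite[Section 8.4]{LGM} and
\cite[Section 3]{ELNO}.

Let $P$ be a finite $p$-group acting uniserially on a lattice $T$ of rank $d$.
Thus the non-zero submodules form a chain $T = T_0 > T_1 > \cdots$ with
$|T : T_i| = p^i$, and $pT_i = T_{i+d}$. Let $S$ be a subgroup of
$P \ltimes T$ with $ST = P \ltimes T$ and $S \cap T = T_a$. Every uniserial
$p$-adic space group can be written in this way \cite[Lemma 10.4.3]{LGM}, and
the quotients $S/T_l$ for large $l$ are its {\em main line groups}.

Suppose that $p$ is odd and that $\gamma : T \wedge T \ra T$ is a
$\Z_pP$-homomorphism with image $T_i$, where $i \geq a$. Define $j$ by
$\gamma(T_i \wedge T) = T_j$. For $i \leq l \leq j$, the {\em skeleton group}
$S_{\gamma,l}$ is the set $S/T_l$ with the product induced by
\[ (g,t) * (h,t') =
   (gh,\; t^h + t' + \tfrac{1}{2}\gamma(t^h \wedge t')). \]
Since $T_i \leq p^{\lfloor i/d \rfloor}T$, we have $j > 2i-d$. So the number of
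admissible values of $l$ grows with the level $i$ of the twist.

\begin{theorem} \label{thm:skel}
Let $N$ be the least integer with $p^N > pd$.
\begin{itemize}
\item[\rm (a)] Let $p$ be any prime and let $l \geq a + Nd$. Then
$H^*(S/T_l) \cong H^*(S \ltimes V/T_l)$. In particular,
$H^*(S/T_l) \cong H^*(S/T_{l+d})$.
\item[\rm (b)] Let $p$ be odd and let
$a + (N+1)d \leq i \leq l \leq j - (N+1)d$. Then
$H^*(S_{\gamma,l}) \cong H^*(S/T_l)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $W = T_{l-Nd}$. Then $W \leq S$ and $p^NW = T_l$. Write $S$ as an
extension $\Ext(\rho)$ of $S/W$ by the lattice $W$. Theorem \ref{thm:limit}
with $r = N$ and $\tau = \rho$ gives $H^*(S/T_l) \cong H^*(S \ltimes V/W)$.
Multiplication by powers of $p$ yields module isomorphisms
$V/W \cong V/T_l \cong V/T_{l+d}$.

(b) Choose $w \equiv l \bmod d$ with $i - (N+1)d < w \leq i - Nd$, and put
$W = T_w$ and $r = (l-w)/d$. Then $W \leq S$, $r \geq N$ and $p^rW = T_l$, and
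we have $p^{N+1}W \leq T_i \leq p^NW$. It follows that
$p^{N+1}\gamma(W \wedge T) \leq T_j \leq p^{N+1}T_l$, and hence
\begin{equation} \label{radical}
\gamma(W \wedge T) \leq p^rW.
\end{equation}

Define $\phi \in C^2(S,W)$ by
$\phi((g,t),(h,t')) = \frac{1}{2}\gamma(t^h \wedge t')$. Its values lie in
$T_i \leq p^NW$. It is a cocycle, since it is the image under
$\frac{1}{2}\gamma$ of the cup square of the $1$-cocycle $(g,t) \ms t$. The
product in $S_{\gamma,l}$ is induced by $e * e' = e e' \phi(e,e')$.

Let $Q = S/W$. Choose a transversal to $W$ in $S$ which contains $1$, and use
it to write $S = \Ext(\rho)$ with $\rho \in Z^2(Q,W)$. Let $\psi \in C^2(Q,W)$
be given by the values of $\phi$ on this transversal. By (\ref{radical}), the
value $\phi(e,e')$ modulo $p^rW$ depends only on the cosets $eW$ and $e'W$.
Thus on $S$ we have
\[ \psi = \phi + p^r\chi \quad \mbox{ for some } \chi \in C^2(S,W), \]
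and $\Delta\psi = p^r\Delta\chi$. Hence $\tau = \rho + \psi$ satisfies the
hypotheses of Theorem \ref{thm:limit} for the $Q$-lattice $W$, and
$\Ext(\pro_r(\tau)) = S_{\gamma,l}$. We obtain
$H^*(S_{\gamma,l}) \cong H^*(S_\omega)$ with $\omega = p^{-r}\psi$. On $S$ we
have $\Delta\omega = \Delta\chi$, which defines the zero class in $H^3(S,W)$.
Lemma \ref{class} therefore gives $H^*(S_\omega) \cong H^*(S \ltimes V/W)$. As
$V/W \cong V/T_l$, the result follows from (a).
\end{proof}

Part (a) confirms an expectation stated in the introduction of \cite{DGG}; the
corresponding isomorphism of vector spaces is due to Ellis \cite{Ell}. Part (b)
makes no assertion about the last $(N+1)d$ values of $l$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{examples}

We finish with some cases in which the bounds can be compared with known
cohomology rings. In each of them we can take $N = 2$.

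\subsection{The cyclic groups}

Let $Q = 1$ and $T = \Z_p$. Theorem \ref{thm:limit} shows that the cyclic
groups of order $p^r$ with $r \geq 2$ all have the cohomology of
$\Z_p \oplus \Q_p/\Z_p$. The cyclic group of order $p$ does not, since its
Bockstein is non-zero in degree $1$. Hence the hypothesis $p^N > pd$ in
Theorems \ref{thm:cong} and \ref{thm:limit} cannot be weakened to
$p^N \geq pd$, for any prime $p$.

\subsection{The dihedral and quaternion groups}

Let $Q = \langle g \rangle$ of order $2$ act on $T = \Z_2$ by inversion, and
let $\rho = 0$. For $\tau = 0$ the group $G$ in Theorem \ref{thm:limit} is
dihedral of order $2^{r+1}$. The theorem applies for $r \geq 2$, and the limit
group is $Q \ltimes (\Z_2 \oplus \Q_2/\Z_2)$.

For $\tau(g,g) = 2^{r-1}$ the group $G$ is a quaternion group of order
$2^{r+1}$. The theorem applies for $r \geq 3$. Here $\omega(g,g) = 1/2$, and
the limit group is $Q_{2^\infty} \ltimes \Z_2$, where $Q_{2^\infty}$ is the
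union of the quaternion groups.

Both ranges are optimal. The larger dihedral and quaternion groups have two
non-zero classes of degree $1$ with product zero, while the Klein four group
and the quaternion group of order $8$ do not; see \cite[Chapter IV]{AM}.

\subsection{The main line groups of maximal class}

Let $P$ of order $p$ act on $T = \Z_p[\zeta]$ by multiplication with a
primitive $p$-th root of unity $\zeta$, and let $S = P \ltimes T$. Then
$d = p-1$ and $T_l = (\zeta-1)^lT$, so the modules $V/T_l$ are all isomorphic.
By Theorem \ref{thm:skel}(a), all main line groups $S/T_l$ of order at least
$p^{2p-1}$ have the same cohomology as $S \ltimes V/T$. For $p$ odd, so do all
the skeleton groups covered by Theorem \ref{thm:skel}(b).

For $p = 3$ this covers the main line groups of order at least $3^5$. The
computations of Eick and King \cite{EK}, as reported in \cite[Section 1]{EG17},
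show that the groups of orders $3^5$, $3^6$ and $3^7$ have isomorphic
cohomology rings and that the ring for order $3^4$ is different. So the bound
is optimal in this case too.

\begin{thebibliography}{99}

\bibitem{AM} A. Adem and R. J. Milgram.
{\em Cohomology of finite groups}. Second edition, Springer, 2004.

\bibitem{Bro} K. S. Brown.
{\em Cohomology of groups}. Graduate Texts in Math. 87, Springer, 1982.

\bibitem{Car05} J. F. Carlson. Coclass and cohomology.
{\em J. Pure Appl. Algebra} 200 (2005), 251--266.

\bibitem{DGG} A. D\'iaz Ramos, O. Garaialde Oca\~na and J. Gonz\'alez-S\'anchez.
Cohomology of uniserial $p$-adic space groups.
{\em Trans. Amer. Math. Soc.} 369 (2017). arXiv:1603.03197.

\bibitem{EG15} B. Eick and D. J. Green.
The Quillen category of finite $p$-groups and coclass theory.
arXiv:1310.0844 (2013).

\bibitem{EG17} B. Eick and D. J. Green.
Cochain sequences and the Quillen category of a coclass family.
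{\em J. Aust. Math. Soc.} 102 (2017). arXiv:1505.01701.

\bibitem{EK} B. Eick and S. King.
The isomorphism problem for graded algebras and its application to mod-$p$
cohomology rings of small $p$-groups. arXiv:1503.04666 (2015).

\bibitem{ELG08} B. Eick and C. R. Leedham-Green.
On the classification of prime-power groups by coclass.
{\em Bull. Lond. Math. Soc.} 40 (2008), 274--288.

\bibitem{ELNO} B. Eick, C. R. Leedham-Green, M. F. Newman and E. A. O'Brien.
On the classification of groups of prime-power order by coclass: the
$3$-groups of coclass $2$.
{\em Internat. J. Algebra Comput.} 23 (2013), 1243--1288.

\bibitem{Eke} T. Ekedahl. On minimal models in integral homotopy theory.
{\em Homology Homotopy Appl.} 4 (2002), 191--218.

\bibitem{Ell} G. Ellis. Cohomological periodicities of crystallographic groups.
{\em J. Algebra} 445 (2016), 537--544.

\bibitem{Gar} O. Garaialde Oca\~na.
Cohomology of uniserial $p$-adic space groups with cyclic point group.
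arXiv:1706.06753 (2017).

\bibitem{Lan} J. Lannes. Sur les espaces fonctionnels dont la source est le
classifiant d'un $p$-groupe ab\'elien \'el\'ementaire.
{\em Publ. Math. IH\'ES} 75 (1992), 135--244.

\bibitem{Lea} I. J. Leary. The mod-$p$ cohomology rings of some $p$-groups.
{\em Math. Proc. Cambridge Philos. Soc.} 112 (1992), 63--75.

\bibitem{LGM} C. R. Leedham-Green and S. McKay.
{\em The structure of groups of prime power order}.
Oxford University Press, 2002.

\bibitem{LGN} C. R. Leedham-Green and M. F. Newman.
Space groups and groups of prime-power order I.
{\em Arch. Math.} 35 (1980), 193--202.

\bibitem{May} J. P. May. A general algebraic approach to Steenrod operations.
In {\em The Steenrod algebra and its applications}, Lecture Notes in Math. 168,
Springer, 1970, 153--231.

\bibitem{Pas} I. B. S. Passi. {\em Group rings and their augmentation ideals}.
Lecture Notes in Math. 715, Springer, 1979.

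\bibitem{Rec} D. L. Rector.
Noetherian cohomology rings and finite loop spaces with torsion.
{\em J. Pure Appl. Algebra} 32 (1984), 191--217.

\bibitem{Sym} P. Symonds. Rank, coclass and cohomology.
{\em Int. Math. Res. Not.} (2021). arXiv:1902.02888.

\bibitem{Tai} O. Ta\"{\i}bi.
A Nomizu--van Est theorem in Ekedahl's derived $\ell$-adic setting.
Preprint, 2022.

\bibitem{Wei} C. A. Weibel. {\em An introduction to homological algebra}.
Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
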